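\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{font=\normalfont, label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\md}{mod}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
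\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{The Jordan--H\"older property fails within one component of the stability manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasi-convergent paths of Bridgeland stability conditions give rise to semiorthogonal decompositions.
We show that the decompositions coming from a single connected component of the stability manifold need not satisfy the Jordan--H\"older property, even if this component contains geometric stability conditions.
For a blowup of $(\PP^1)^3$ along two disjoint rational curves, one such component yields a full exceptional collection and infinitely many other maximal polarizable decompositions, no two of which have the same factors.

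The same happens on Fano varieties of every dimension at least six.
We also show that the derived category of any finite-dimensional algebra of finite global dimension occurs as a factor coming from such a component on some tower of projective bundles.
\end{abstract}

\section{Introduction}

Kuznetsov proposed to obtain birational invariants of a smooth projective variety $X$ from the factors of a maximal semiorthogonal decomposition of $\Db(X)$; see \cite{Kuz16}.
The obstacle is that these factors depend on the decomposition \cite{BGS14,Kuz13}.

The noncommutative minimal model program of Halpern-Leistner \cite{HL23} uses stability conditions to select better decompositions.
It considers those that are \emph{polarizable}, meaning that every factor has a stability condition, and obtains them from quasi-convergent paths in $\Stab(X)$ \cite{HLJR24,HLR25}.
It was hoped that polarizable decompositions satisfy the Jordan--H\"older property, and Haiden and Wu \cite{HW25} showed that they do not.

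Their theorem does not say where in $\Stab(X)$ the two conflicting decompositions lie.
This matters, because a path never leaves its connected component and $\Stab(X)$ can have infinitely many components \cite{Nor26,OY26}.
The following form of the problem therefore remained.
We call a component \emph{geometric} if it contains a stability condition for which all skyscraper sheaves are stable of the same phase.
A component \emph{realizes} a decomposition if it contains a quasi-convergent path inducing it.
A polarizable decomposition is \emph{maximal} if none of its factors has a nontrivial polarizable decomposition.

\begin{question}\label{q:main}
Let $\Sigma\subseteq\Stab(X)$ be a geometric component.
Do all maximal polarizable decompositions realized by $\Sigma$ have the same factors, up to order and equivalence?
\end{question}

The answer is negative, and there is not even a finite list of possible factors.

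\begin{theorem}\label{thm:main1}
Let $\Gamma_0,\Gamma_\infty\subset\PP^1\times\PP^1$ be smooth curves of bidegrees $(1,3)$ and $(1,1)$.
Let $X$ be the blowup of $(\PP^1)^3$ along $\Gamma_0\times\{0\}$ and $\Gamma_\infty\times\{\infty\}$.
Then there is a geometric component $\Sigma\subseteq\Stab(X)$ which realizes
\begin{enumerate}
\item a full exceptional collection of length $12$, and
\item for every $n\geq1$, a maximal polarizable decomposition
\[\Db(X)=\langle\cT_n,E_{n,1},\dots,E_{n,10}\rangle\]
in which the $E_{n,j}$ are exceptional objects.
\end{enumerate}
The categories $\cT_n$ are pairwise inequivalent.
None of them contains an exceptional object or is equivalent to an admissible subcategory of the derived category of a smooth projective curve.
\end{theorem}

The Griffiths component of a threefold, in the sense of \cite{Kuz16}, collects the factors that do not come from points or curves.
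For the rational threefold $X$ it is empty in (i) and consists of $\cT_n$ in (ii).
So it cannot be made well defined by restricting to the decompositions realized by a geometric component.

Positivity of the anticanonical class does not restore uniqueness.

\begin{theorem}\label{thm:main2}
In every dimension at least $3$ there is a smooth projective rational variety, and in every dimension at least $6$ a smooth Fano variety, with the following property.
One geometric component of its stability manifold realizes a full exceptional collection, and also infinitely many maximal polarizable decompositions, no two of which have the same factors.
\end{theorem}

If the variety is allowed to vary, every algebra of finite global dimension appears.

\begin{theorem}\label{thm:main3}
Let $\Lambda$ be a finite-dimensional $\CC$-algebra of finite global dimension.
There exist a tower of projective bundles $X$ over a point and a geometric component of $\Stab(X)$ which realizes both a full exceptional collection of line bundles and a polarizable decomposition having $\Db(\md\Lambda)$ as a factor.
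\end{theorem}

The proofs use Verdier quotients to move inside $\Stab(X)$.
Suppose that some simple objects of a finite length heart generate an admissible subcategory $\cN$.
We keep the induced heart on the quotient fixed and shift the heart on $\cN$.
The lifted hearts all lie in one component, and for large shifts they split along the decomposition defined by $\cN$.
Two different sets of simple objects in one heart thus place two decompositions in the same component.
Lifting hearts along projective bundles and blowups then connects this component to stability conditions for which points are stable.

We make no claim about the particular paths that \cite{HL23} attaches to the quantum differential equation.
Our results show that uniqueness of the resulting factors cannot follow merely from these paths lying in a common geometric component.
We do not compare $\Sigma$ with the component containing the stability conditions of \cite{Li26}, and we do not answer Question \ref{q:main} for surfaces.

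\subsection{Related works}
The closest work is \cite{HW25}.
Haiden and Wu change the grading on Bondal's quiver so that the orthogonal of an exceptional object acquires a stability condition, and they pass to a variety by an embedding theorem of Orlov.
The rank three categories in \S\ref{subsec:construction} are versions of their example with multiplicities.
Our realization of them by blowing up two rational curves is in the spirit of \cite{Kuz13}.
What is new here is the control of the component and of skyscraper sheaves, together with the infinite family of factors on one threefold or Fano variety.

Kalck \cite{Kal17} found quasi-hereditary algebras whose derived categories have composition series of different lengths.
Theorem \ref{thm:main3} combines the quasi-hereditary covers of Dlab and Ringel \cite{DR89} with Orlov's realization of exceptional collections on towers of projective bundles \cite{Orl16}.
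We include a proof of the latter, since we need to follow the component through the construction.

Nordskova \cite{Nor26} and Ouchi and Yoshida \cite{OY26} construct decompositions on weak Fano varieties that are not related by mutations.
These differ by autoequivalences, so they have the same factors.
For the noncommutative minimal model program on Fano varieties, see \cite{KRZ26}.

The hearts we use are the glued hearts of \cite{BBD82}.
We take their description as lifts from a Verdier quotient from Chou \cite{Cho26}, as well as the device of perturbing a central charge from the quotient while the lifted heart stays fixed.
Stability conditions attached to exceptional collections and to semiorthogonal decompositions go back to Macr\`i \cite{Mac07} and to Collins and Polishchuk \cite{CP10}.

\subsection{Plan of the paper}
Section 2 fixes terminology and states the results on hearts that we quote.
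Section 3 introduces an equivalence relation on finite length hearts and shows that equivalent hearts give decompositions realized by the same component.
Section 4 shows that projective bundles and blowups preserve the existence of hearts in which points are stable.
The three theorems are proved in Section 5.

\paragraph{Conventions.}
Varieties are smooth, projective and connected over $\CC$.
Every triangulated category $\cD$ is the homotopy category of a smooth, proper, idempotent complete pretriangulated dg category.
In particular, all factors of a semiorthogonal decomposition of $\cD$ are admissible \cite{BK89}.
In $\langle\cD_1,\dots,\cD_r\rangle$ there are no nonzero morphisms from right to left.
We put $\Hom^\bullet(E,F):=\bigoplus_p\Hom(E,F[p])[-p]$, and $\langle S\rangle_{ex}$ denotes extension closure.
A heart is always the heart of a bounded $t$-structure.
We often use that two hearts, one contained in the other, are equal.

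\section{Preliminaries}

For an admissible subcategory $\cN\subseteq\cD$, we write $\LL_\cN\colon\cD\to\cN^\perp$ for the left mutation functor.
For an exceptional object $E$ it is given by $\LL_EF=\cone(\Hom^\bullet(E,F)\otimes E\to F)$.
We consider exceptional collections up to shifts of their members, and use two standard facts \cite{Bon89}.
First, any subcollection can be brought to the front, unchanged, by mutating the other members to the right.
Second, if $(E_1,\dots,E_r)$ is full on $X$, then $(E_2,\dots,E_r,E_1\otimes\omega_X^{-1})$ is obtained from it by mutations.

\begin{definition}
A heart is \emph{algebraic} if it has finite length and finitely many simple objects.
\end{definition}

Suppose that $S_1,\dots,S_r$ generate $\cD$ and satisfy
\begin{equation}\label{eq:smc}
\dim\Hom(S_j,S_k)=\delta_{jk},\qquad \Hom(S_j,S_k[p])=0\quad\text{for }p<0.
\end{equation}
Then $\langle S_1,\dots,S_r\rangle_{ex}$ is an algebraic heart with simple objects $S_1,\dots,S_r$; see \cite{KY14}.

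If $\cD$ has an algebraic heart $\cA$, then $\K(\cD)$ is free on the classes of the simple objects.
We write $\Stab(\cD)$ for the manifold of stability conditions \cite{Bri07} with the support property with respect to $\K(\cD)$.
The subset $U(\cA)$ of stability conditions with heart $\cA$ is a product of semi-closed upper half planes, one for each simple object \cite[\S5]{Bri09}.
In particular it is nonempty and connected.
All varieties $X$ whose stability manifolds we consider have full exceptional collections.
So $\K(X)$ equals the numerical Grothendieck group, and the class $[\cO_x]$ does not depend on $x\in X$.

Let $\sigma_t$, $t\geq t_0$, be a path in $\Stab(\cD)$.
For $E\neq0$ let $m_t(E)$ be its mass, $\phi_t^\pm(E)$ its extreme phases, and $\phi_t(E)$ its average phase.
Put $\ell_t(E):=\log m_t(E)+i\pi\phi_t(E)$.
The object $E$ is \emph{limit semistable} if $\phi_t^+(E)-\phi_t^-(E)\to0$.

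\begin{definition}[\cite{HLJR24}]\label{def:qc}
The path $\sigma_t$ is \emph{quasi-convergent} if the following hold.
\begin{enumerate}
\item Every nonzero object has a filtration with limit semistable factors $G_1,\dots,G_s$ such that $\liminf_t(\phi_t(G_j)-\phi_t(G_{j+1}))>0$ for all $j$.
\item For limit semistable $E,F$ and $z_t:=\ell_t(E)-\ell_t(F)$, the limit of $z_t/(1+|z_t|)$ exists.
\end{enumerate}
Group the limit semistable objects according to whether their phase differences are bounded.
The path \emph{induces} $\langle\cD_1,\dots,\cD_r\rangle$ if there are $r$ groups and, in order of increasing phase, they generate $\cD_1,\dots,\cD_r$.
\end{definition}

Now let $\cN\subseteq\cD$ be admissible, with Verdier quotient $\pi\colon\cD\to\cD/\cN$.
Let $\cA$ be a heart on $\cD/\cN$, and let $\cH$ be a heart on $\cN$ with $t$-structure $(\cN^{\leq0},\cN^{\geq0})$.
Set
\[
\Per(\cA,\cH):=\{E\in\cD\mid \pi(E)\in\cA,\ \Hom(\cN^{\leq-1},E)=0=\Hom(E,\cN^{\geq1})\}.
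\]
The next theorem is the gluing of \cite[\S1.4]{BBD82}, in the form given in \cite[Lemma 3.1, Theorem 3.9, Propositions 3.6, 3.7, 3.10 and 3.16]{Cho26}.

\begin{theorem}\label{thm:lift}
In this situation the following hold.
\begin{enumerate}
\item $\cB:=\Per(\cA,\cH)$ is a heart on $\cD$. We have $\cB\cap\cN=\cH$, this is a Serre subcategory of $\cB$, and $\pi$ induces $\cB/\cH\simeq\cA$.
\item Both $(\cH,\cH^\perp)$ and $({}^\perp\cH,\cH)$ are torsion pairs in $\cB$, and $\pi$ restricts to an equivalence ${}^\perp\cH\cap\cH^\perp\simeq\cA$. Here the orthogonals are taken in $\cB$.
\item If $\cB'$ is a heart on $\cD$ with $\pi(\cB')\subseteq\cA$, then $\cB'\cap\cN$ is a heart on $\cN$ and $\cB'=\Per(\cA,\cB'\cap\cN)$.
\item If $\cB'$ is a heart on $\cD$ such that $\cB'\cap\cN$ is a Serre subcategory of $\cB'$ and $\cN$ is closed under $\cB'$-cohomology, then $\pi(\cB')$ is a heart on $\cD/\cN$.
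\end{enumerate}
\end{theorem}

\section{Classes of algebraic hearts}

This section gives a way of certifying that two decompositions are realized by the same component.

\subsection{Tilting at Serre subcategories}

Let $\cS$ be a Serre subcategory of an algebraic heart $\cB$.
Then $({}^\perp\cS,\cS)$ is a torsion pair in $\cB$, so $\langle\cS[1],{}^\perp\cS\rangle_{ex}$ is a heart \cite{HRS96}.
We call it the \emph{tilt of $\cB$ at $\cS$}.

\begin{definition}
Two algebraic hearts are \emph{adjacent} if one is the tilt of the other at a Serre subcategory.
We write $[\cB]$ for the class of $\cB$ under the equivalence relation generated by adjacency.
\end{definition}

\begin{lemma}\label{lem:component}
If $[\cB]=[\cB']$, then $U(\cB)$ and $U(\cB')$ lie in the same connected component of $\Stab(\cD)$.
\end{lemma}

\begin{proof}
We may assume that $\cB'$ is the tilt of $\cB$ at $\cS$.
Take $(Z,\cP)\in U(\cB)$ for which the simple objects in $\cS$ have phase $1/4$ and the others have phase $1/2$.
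Then $\cP(0,1/4]=\cS$, and therefore $\cP(1/4,1]={}^\perp\cS$.
Hence $\cP(1/4,5/4]=\cB'$, and the $\CC$-orbit of $(Z,\cP)$ meets $U(\cB')$.
\end{proof}

We refer to this component as \emph{the component of the class} $[\cB]$.

Let $\cD=\langle\cD_1,\dots,\cD_r\rangle$, and let $\cA_j$ be an algebraic heart on $\cD_j$.
Since $\cD$ is proper and there are finitely many simple objects, there is $c\geq0$ with $\Hom(\cA_j,\cA_l[p])=0$ for all $j\neq l$ and $p\leq1-c$.
Choose integers $k_j$ with $k_j-k_{j+1}\geq c$.
The simple objects of the $\cA_j[k_j]$ then satisfy \eqref{eq:smc}, and there are no extensions between those belonging to different $j$.
Thus
\begin{equation}\label{eq:split}
\cA_1[k_1]\oplus\dots\oplus\cA_r[k_r]
\end{equation}
is an algebraic heart on $\cD$.
We call it a \emph{split heart}.

\begin{lemma}\label{lem:star}
The class of \eqref{eq:split} depends only on the decomposition and on the classes $[\cA_j]$.
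Denoting it by $[\cA_1]*\dots*[\cA_r]$, the operation $*$ is associative with respect to refinement of decompositions.
\end{lemma}

\begin{proof}
Raising $k_1,\dots,k_l$ by one is the tilt at $\bigoplus_{j\leq l}\cA_j[k_j]$.
Any two allowed vectors $(k_j)$ can be made equal by such moves, so the class does not depend on $(k_j)$.

Suppose that the algebraic heart $\cA'_l$ is the tilt of $\cA_l$ at $\cS$, and choose $c$ valid for both.
The tilt of \eqref{eq:split} at $\cS[k_l]$ contains $\cA'_l[k_l]$ and all $\cA_j[k_j]$ with $j\neq l$.
So it is the split heart formed with $\cA_l'$ in place of $\cA_l$.

Finally, if the $\cA_j$ are themselves split and the gaps are large, then \eqref{eq:split} is a split heart for the refined decomposition.
\end{proof}

For an exceptional object $E$, all hearts on $\langle E\rangle$ are shifts of each other and form one class, which we denote by $\{E\}$.
The \emph{class} of a full exceptional collection $(E_1,\dots,E_r)$ is $\{E_1\}*\dots*\{E_r\}$.

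The next proposition is an elementary case of the construction of paths in \cite{HLJR24}.

\begin{proposition}\label{prop:path}
The decomposition $\langle\cD_1,\dots,\cD_r\rangle$ is polarizable, and the component of $[\cA_1]*\dots*[\cA_r]$ realizes it.
\end{proposition}

\begin{proof}
Each $U(\cA_j)$ is nonempty, which gives the first claim.

For $t\geq c+1$, let $k_j(t)$ be the integer with $jt+k_j(t)\in(0,1]$.
Then $k_j(t)-k_{j+1}(t)>t-1\geq c$.
Let $\sigma_t$ have heart $\bigoplus_j\cA_j[k_j(t)]$ and central charge
\[Z_t(E):=\mathrm{length}_{\cA_j}(E)\,e^{i\pi jt}\qquad(E\in\cA_j).\]
Since the heart is a direct sum, every nonzero object of $\cA_j[m]$ is $\sigma_t$-semistable of phase $jt+m$, and every semistable object is a direct sum of such objects.
So the slicings of $\sigma_s$ and $\sigma_t$ are at distance at most $r|s-t|$.
Hence $\sigma_t$ is a continuous path, and it lies in the stated component.

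Let $E\neq0$, and let $j$ and $l$ be the largest and smallest indices for which $E$ has a nonzero component in the decomposition.
There is a nonzero morphism to $E$ from an object of some $\cA_j[m]$, and one from $E$ to an object of some $\cA_l[m']$.
Thus $\phi_t^+(E)-\phi_t^-(E)\geq(j-l)t+m-m'$.
If $E$ is limit semistable, this forces $E\in\cD_j$.
Its Harder--Narasimhan filtration is then its $\cA_j$-cohomology filtration.
So the limit semistable objects are exactly the nonzero objects of the categories $\cA_j[m]$.

For Definition \ref{def:qc}(i), filter an object by its components in $\cD_r,\dots,\cD_1$ and refine by cohomology.
Condition (ii) holds because $\ell_t(E)-\ell_t(F)$ is a constant plus $i\pi(j-l)t$ for $E\in\cA_j[m]$ and $F\in\cA_l[m']$.
This difference is bounded exactly when $j=l$, so the path induces the given decomposition.
\end{proof}

\subsection{The class of a lifted heart}

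Fix an admissible subcategory $\cN\subseteq\cD$.

\begin{lemma}\label{lem:algebraic}
If $\cA$ and $\cH$ are algebraic, then so is $\Per(\cA,\cH)$.
Conversely, if $\cN$ is generated by some of the simple objects of an algebraic heart $\cB$, then $\cB=\Per(\cA,\cH)$ for the algebraic hearts $\cA=\pi(\cB)$ and $\cH=\cB\cap\cN$.
\end{lemma}

\begin{proof}
Let $C\in{}^\perp\cH\cap\cH^\perp$ have simple image in $\cA$.
For any subobject $C'\subseteq C$, either $C'$ or $C/C'$ lies in $\cH$, and hence vanishes.
So $C$ is simple.
By Theorem \ref{thm:lift}(ii) there are finitely many such $C$, and any object with simple image in $\cA$ has a filtration whose factors are one such $C$ and objects of $\cH$.
Subobjects lift along a Serre quotient, so the first claim follows by induction on the length of the image in $\cA$.

For the converse, $\cN$ consists of the objects whose $\cB$-cohomology lies in the Serre subcategory generated by the chosen simple objects.
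Now apply parts (iv) and (iii) of Theorem \ref{thm:lift}.
Serre subcategories and Serre quotients of $\cB$ have finite length and finitely many simple objects.
\end{proof}

The functor $\pi$ identifies both ${}^\perp\cN$ and $\cN^\perp$ with $\cD/\cN$.
Let $\cA'\subset{}^\perp\cN$ and $\cA''\subset\cN^\perp$ be the hearts corresponding to $\cA$, so that $\cA''=\LL_\cN\cA'$.

\begin{proposition}\label{prop:key}
Let $\cA$ and $\cH$ be algebraic.
With respect to the decompositions $\cD=\langle\cN,{}^\perp\cN\rangle=\langle\cN^\perp,\cN\rangle$, we have
\[[\cH]*[\cA']=[\Per(\cA,\cH)]=[\cA'']*[\cH].\]
\end{proposition}

\begin{proof}
The hearts $\cB_k:=\Per(\cA,\cH[k])$, $k\in\mathbb{Z}$, are algebraic by Lemma \ref{lem:algebraic}.
By Theorem \ref{thm:lift}(iii), $\cB_k$ is the only heart which contains $\cH[k]$ and is mapped into $\cA$ by $\pi$.

The tilt of $\cB_k$ at $\cH[k]$ contains $\cH[k+1]$ and is mapped into $\cA$, so it equals $\cB_{k+1}$.
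Hence all $\cB_k$ have the same class.
For the same reason, $\cB_k$ is the split heart $\cH[k]\oplus\cA'$ when $k\gg0$, and the split heart $\cA''\oplus\cH[k]$ when $k\ll0$.
\end{proof}

\begin{corollary}\label{cor:mutation}
Mutations do not change the class of a full exceptional collection.
\end{corollary}

\begin{proof}
For an exceptional pair $(E,F)$, Proposition \ref{prop:key} with $\cN=\langle E\rangle$ gives $\{E\}*\{F\}=\{\LL_EF\}*\{E\}$.
Now use Lemma \ref{lem:star}.
\end{proof}

\section{Hearts in which points are stable}

We next give a criterion for the component of a class to be geometric.

\begin{definition}
Let $(E_x)$ be a family of nonzero objects of $\cD$ with the same class in $\K(\cD)$.
An algebraic heart $\cA$ is \emph{adapted} to this family if it contains every $E_x$, and there is a homomorphism $\theta\colon\K(\cD)\to\mathbb{R}$ with $\theta(E_x)=0$ and $\theta(Q)>0$ for every nonzero proper quotient $Q$ of any $E_x$.

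A full exceptional collection on $X$ is \emph{adapted} if its class contains a heart adapted to $(\cO_x)_{x\in X}$.
\end{definition}

For the stability function $-\theta+i\cdot\mathrm{length}$ on $\cA$, all $E_x$ are stable of phase $1/2$.
So the component of the class of an adapted collection is geometric.
Adapted collections stay adapted under mutation and under tensoring with a line bundle.

\begin{lemma}\label{lem:perturb}
Let $\cN\subseteq\cD$ be admissible, and let $\cA$ be a heart on $\cD/\cN$ adapted to $(\pi(E_x))$.
Let $\cH$ be an algebraic heart on $\cN$ such that
\begin{equation}\label{eq:vanishing}
\Hom(\cN^{\leq0},E_x)=0=\Hom(E_x,\cN^{\geq1})\quad\text{for all }x.
\end{equation}
Then $\Per(\cA,\cH)$ is adapted to $(E_x)$.
\end{lemma}

\begin{proof}
By \eqref{eq:vanishing}, $E_x$ lies in $\Per(\cA,\cH)$ and has no nonzero subobject in $\cH$.
As $\pi(E_x)\neq0$, some composition factor of $E_x$ lies outside $\cH$.
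So there is $\eta\colon\K(\cD)\to\mathbb{R}$ which vanishes on $[E_x]$ and is positive on the simple objects of $\cH$.
Let $\theta_0$ be the homomorphism given for $\cA$, and put $\theta:=\theta_0\circ\pi+\epsilon\eta$ with $\epsilon>0$.

Let $Q$ be a nonzero proper quotient of $E_x$.
The kernel of $E_x\to Q$ is not in $\cH$, so $\pi(Q)$ is a proper quotient of $\pi(E_x)$.
If $\pi(Q)=0$, then $\theta(Q)=\epsilon\eta(Q)>0$.
Otherwise $\theta_0(\pi(Q))>0$.
Only finitely many classes $[Q]$ occur, since their coordinates in the basis of simple objects lie between $0$ and those of $[E_x]$.
Hence one sufficiently small $\epsilon$ works for all $x$ and $Q$.
\end{proof}

We apply this to the two decompositions of Orlov \cite{Orl92}.

\begin{proposition}\label{prop:bundle}
Let $f\colon X=\PP(\cE)\to Y$ be a $\PP^r$-bundle with $f_*\cO(1)=\cE$.
If $\mathbf{E}_0,\dots,\mathbf{E}_r$ are adapted collections on $Y$, then $(f^*\mathbf{E}_0,f^*\mathbf{E}_1(1),\dots,f^*\mathbf{E}_r(r))$ is an adapted collection on $X$.
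\end{proposition}

\begin{proof}
Choose a heart $\cA_j$ in the class of $\mathbf{E}_j$ which is adapted to the points of $Y$.
Put $\cD_j:=\langle f^*\Db(Y),\dots,f^*\Db(Y)(j)\rangle$, and let $\rho_j\colon\Db(X)\to\cD_j$ be right adjoint to the inclusion.
We construct hearts $\cB_j$ on $\cD_j$ adapted to $(\rho_j\cO_x)_{x\in X}$, with
\[[\cB_j]=[f^*\cA_0]*\dots*[f^*\cA_j(j)].\]
The case $j=r$ is the assertion.
Write $y=f(x)$.
Since $\rho_0\cO_x=f^*\cO_y$, we may take $\cB_0=f^*\cA_0$.

Let $j\geq1$ and $\cN:=\cD_j\cap\cD_{j-1}^\perp$, so that $\rho_{j-1}$ identifies $\cD_j/\cN$ with $\cD_{j-1}$.
The functor $\Phi(F):=\LL_{\cD_{j-1}}(f^*F(j))$ is an equivalence $\Db(Y)\to\cN$.
The exact sequence
\[0\to\Omega_f^j(j)\to f^*\textstyle\bigwedge^j\cE\to\dots\to f^*\cE(j-1)\to\cO(j)\to0\]
and the vanishing of $\R f_*\Omega^j_f(k)$ for $0<k\leq j$ show that $\Phi(F)\simeq f^*F\otimes\Omega_f^j(j)[j]$.
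Consequently
\begin{equation}\label{eq:bundle1}
\Hom(\Phi(F),\rho_j\cO_x)=\Hom(\Phi(F),\cO_x)\simeq\Hom(F,\cO_y[-j])^{\oplus\binom rj}.
\end{equation}
Next, the cone of $\rho_{j-1}\cO_x\to\rho_j\cO_x$ is $\Phi(G)$ for some $G$.
As $\Hom^\bullet(f^*F(j),\cD_{j-1})=0$, we have natural isomorphisms
\[\Hom(F,G)=\Hom(f^*F(j),\Phi(G))=\Hom(f^*F(j),\rho_j\cO_x)\simeq\Hom(F,\cO_y).\]
So $G\simeq\cO_y$, and
\begin{equation}\label{eq:bundle2}
\Hom(\rho_j\cO_x,\Phi(F))\simeq\Hom(\cO_y,F).
\end{equation}
Since $\cO_y\in\cA_j$, equations \eqref{eq:bundle1} and \eqref{eq:bundle2} give \eqref{eq:vanishing} for $\cH=\Phi(\cA_j)$.
By Lemma \ref{lem:perturb}, $\cB_j:=\Per(\cB_{j-1},\Phi(\cA_j))$ is adapted to $(\rho_j\cO_x)$.
Applying Proposition \ref{prop:key} first to $\cN$ and then to $\cD_{j-1}$, we find
\[[\cB_j]=[\Phi(\cA_j)]*[\cB_{j-1}]=[\cB_{j-1}]*[f^*\cA_j(j)].\qedhere\]
\end{proof}

Starting from a point, we see that every tower of projective bundles has an adapted collection of line bundles.
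After a twist, it can be chosen to contain any given line bundle.

\begin{proposition}\label{prop:blowup}
Let $f\colon X\to Y$ be the blowup of a smooth subvariety $Z$ of codimension two.
Let $\iota\colon E\hookrightarrow X$ be the exceptional divisor, let $p\colon E\to Z$ be the projection, and put $\Psi(F):=\iota_*(p^*F\otimes\cO_E(E))[1]$.
If $\mathbf{F}$ and $\mathbf{E}$ are adapted collections on $Z$ and $Y$, then $(\Psi(\mathbf{F}),f^*\mathbf{E})$ is an adapted collection on $X$.
\end{proposition}

\begin{proof}
We have $\Db(X)=\langle\cN,f^*\Db(Y)\rangle$, where $\cN=\Psi(\Db(Z))=\ker\R f_*$.
Let $\cA_Z$ and $\cA_Y$ be hearts adapted to points, in the classes of $\mathbf{F}$ and $\mathbf{E}$.
We check \eqref{eq:vanishing} for $\cH=\Psi(\cA_Z)$ and $E_x=\cO_x$.

If $x\notin E$, this is clear from the supports.
Let $x\in E$ and $z=p(x)$.
The complex $\iota^!\cO_x$ has cohomology $\cO_x$ in degrees $0$ and $1$.
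So the right adjoint of $\Psi$ sends $\cO_x$ to
\[\R p_*(\iota^!\cO_x\otimes\cO_E(-E))[-1]\in\langle\cO_z[-1],\cO_z[-2]\rangle_{ex}.\]
The complex $\mathbf{L}\iota^*\cO_x$ has cohomology $\cO_x$ in degrees $-1$ and $0$.
Since $p^!=p^*(-)\otimes\omega_p[1]$, the left adjoint of $\Psi$ sends $\cO_x$ to
\[\R p_*(\mathbf{L}\iota^*\cO_x\otimes\cO_E(-E)\otimes\omega_p)\in\langle\cO_z[1],\cO_z\rangle_{ex}.\]
As $\cO_z\in\cA_Z$, these two formulas give \eqref{eq:vanishing}.

Since $\R f_*\cO_x=\cO_{f(x)}$, Lemma \ref{lem:perturb} shows that $\Per(\cA_Y,\Psi(\cA_Z))$ is adapted to the points of $X$.
By Proposition \ref{prop:key}, its class is $[\Psi(\cA_Z)]*[f^*\cA_Y]$.
This is the class of $(\Psi(\mathbf{F}),f^*\mathbf{E})$ by Lemma \ref{lem:star}.
\end{proof}

\section{Failure of the Jordan--H\"older property}

\subsection{A heart with three simple objects}\label{subsec:construction}

Let $S$ be a variety with a line bundle $L$ and two smooth connected divisors $\Gamma_0,\Gamma_\infty$.
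Let $B_1,B_2,\dots$ be line bundles on $\Gamma_\infty$.
We assume the following.
\begin{enumerate}[label=(\alph*)]
\item $H^\bullet(S,L)=H^\bullet(S,L^{-1})=0$.
\item There are positive integers $\alpha,\beta_n,\gamma_n$ with
\[H^\bullet(\Gamma_0,L^{-1})=\CC^\alpha[-1],\quad H^\bullet(\Gamma_\infty,B_n\otimes L^{-1})=\CC^{\beta_n},\quad H^\bullet(\Gamma_\infty,B_n)=\CC^{\gamma_n}.\]
\item $S\times\PP^1$ has an adapted collection $\mathbf{E}$ containing $L\boxtimes\cO$, $\cO\boxtimes\cO(-1)$ and $\cO$, in this order.
\item $\Gamma_0$ has an adapted collection $\mathbf{F}_0$ containing $L|_{\Gamma_0}$, and $\Gamma_\infty$ has an adapted collection $\mathbf{F}_\infty$ such that each $B_n$ belongs to some mutation of $\mathbf{F}_\infty$.
\end{enumerate}
Let $f\colon X\to S\times\PP^1$ be the blowup along $\Gamma_0\times\{0\}$ and $\Gamma_\infty\times\{\infty\}$, and put
\[d_n:=1+\alpha\beta_n\gamma_n.\]

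\begin{theorem}\label{thm:construction}
There is an adapted collection $\mathbf{G}$ on $X$ with the following property.
For every $n$ there are a decomposition $\Db(X)=\langle\cT_n,E_{n,1},\dots,E_{n,s}\rangle$ with $E_{n,j}$ exceptional, and an algebraic heart $\cA_n$ on $\cT_n$, such that:
\begin{enumerate}
\item the class of $\mathbf{G}$ equals $[\cA_n]*\{E_{n,1}\}*\dots*\{E_{n,s}\}$;
\item $\K(\cT_n)\simeq\mathbb{Z}^2$, its Euler form has determinant one, and $\chi(v,v)=d_n\lambda(v)^2$ for a surjective homomorphism $\lambda\colon\K(\cT_n)\to\mathbb{Z}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $c\in\{0,\infty\}$, let $\iota_c\colon E_c\hookrightarrow X$ be the exceptional divisor over $\Gamma_c\times\{c\}$, with projection $p_c\colon E_c\to\Gamma_c$ and functor $\Psi_c$ as in Proposition \ref{prop:blowup}.
Let $g\colon X\to\PP^1$ be the projection, and write $L$ also for the pullback of $L$ to $X$.
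Put
\[S_1:=g^*\cO(-1)[1],\qquad S_2:=\cO_X,\qquad\cK:=\langle S_1,S_2\rangle=g^*\Db(\PP^1).\]
By (c) we have $H^\bullet(S,\cO_S)=\CC$, so $g^*$ is fully faithful.

\emph{Step 1: the collection $\mathbf{G}$.}
Apply Proposition \ref{prop:blowup} twice, using on $\Gamma_\infty$ the twist $\mathbf{F}'_\infty$ of $\mathbf{F}_\infty$ by the restriction of $\omega_{S\times\PP^1}$.
This gives the adapted collection $(\Psi_\infty(\mathbf{F}_\infty'),\Psi_0(\mathbf{F}_0),f^*\mathbf{E})$.
Mutating its first block to the far right tensors that block with $\omega_X^{-1}=f^*\omega_{S\times\PP^1}^{-1}(-E_0-E_\infty)$.
We obtain the adapted collection
\[\mathbf{G}:=(\Psi_0(\mathbf{F}_0),\ f^*\mathbf{E},\ \iota_{\infty*}p_\infty^*\mathbf{F}_\infty),\]
which does not depend on $n$.

\emph{Step 2: an exceptional object $P$.}
Fix $n$ and write $\beta=\beta_n$, $\gamma=\gamma_n$.
By (c) and (d), some mutation of $\mathbf{G}$ begins with
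\[(A,L,S_1,S_2,B),\qquad A:=L(E_0)|_{E_0},\quad B:=\iota_{\infty*}p_\infty^*B_n.\]
Put $M:=L(E_0)$.
We have $\Hom^\bullet(A,L)=H^\bullet(E_0,\cO)[-1]=\CC[-1]$, spanned by the extension $0\to L\to M\to A\to0$.
So $(A,L)$ mutates to $(L,M)$, and some mutation of $\mathbf{G}$ begins with $(M,S_1,S_2,B)$.

By (b), $\Hom^\bullet(M,B)=\CC^\beta$.
Define $P$ by the triangle
\begin{equation}\label{eq:P}
P\longrightarrow\Hom(M,B)\otimes M\xrightarrow{\ \mathrm{ev}\ }B\longrightarrow P[1].
\end{equation}
Since $(M,B)$ is an exceptional pair, $P=\LL_MB[-1]$ is exceptional.

We compute the morphisms between $P$ and $\cK$.
Write $\cO_0$ and $\cO_\infty$ for the skyscraper sheaves on $\PP^1$.
We have $\R f_*M=L\boxtimes\cO$ and $\R f_*M^{-1}=(L^{-1}\boxtimes\cO)\otimes\mathcal{I}_{\Gamma_0\times\{0\}}$.
Thus (a) and (b) give
\begin{equation}\label{eq:push}
\R g_*M=0,\qquad\R g_*M^{-1}=\cO_0^{\oplus\alpha}[-2],\qquad\R g_*B=\cO_\infty^{\oplus\gamma}.
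\end{equation}
Moreover $\Hom^\bullet(B,\cK)=0$ by semiorthogonality.
So for $F\in\Db(\PP^1)$, the triangle \eqref{eq:P} yields
\begin{align*}
\Hom^\bullet(g^*F,P)&=\Hom^\bullet(F,\cO_\infty)^{\oplus\gamma}[-1],\\
\Hom^\bullet(P,g^*F)&=H^\bullet(\PP^1,F\otimes^{\mathbf{L}}\cO_0)^{\oplus\alpha\beta}[-2].
\end{align*}
In the following table, the entry in row $E$ and column $E'$ is $\Hom^\bullet(E,E')$.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & S_1 & S_2 & P\\ \hline
S_1 & \CC & \CC^2[-1] & \CC^\gamma[-2]\\
S_2 & 0 & \CC & \CC^\gamma[-1]\\
P & \CC^{\alpha\beta}[-1] & \CC^{\alpha\beta}[-2] & \CC
\end{array}
\end{equation}

\emph{Step 3: the category generated by $\cK$ and $P$.}
Let $B':=\LL_\cK B=\cone(g^*\R g_*B\to B)$ and $G:=\LL_MB'$.
The collection $(M,S_1,S_2,B)$ mutates to $(M,B',S_1,S_2)$ and then to $(G,M,S_1,S_2)$.
Hence some mutation of $\mathbf{G}$ has the form
\begin{equation}\label{eq:mutated}
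(G,S_1,S_2,E_{n,2},\dots,E_{n,s}).
\end{equation}

By \eqref{eq:push}, the complexes $\R g_*M^{-1}$ and $\R g_*B$ have disjoint supports, so $\Hom^\bullet(M,g^*\R g_*B)=0$.
Therefore $B\to B'$ induces an isomorphism on $\Hom^\bullet(M,-)$.
Also $M\to\LL_\cK M$ is an isomorphism, because $\R g_*M=0$.
Applying $\LL_\cK$ to \eqref{eq:P} now gives $\LL_\cK P\simeq G[-1]$.
So the admissible subcategory $\cC:=\langle G,S_1,S_2\rangle$ is generated by $S_1$, $S_2$ and $P$.

\emph{Step 4: two decompositions from one heart.}
By \eqref{eq:table}, the objects $S_1,S_2,P$ satisfy \eqref{eq:smc}.
They are thus the simple objects of an algebraic heart $\cB$ on $\cC$.
We compute $[\cB]$ in two ways, using Lemma \ref{lem:algebraic} and Proposition \ref{prop:key}.

First take $\cN=\cK$, whose right orthogonal in $\cC$ is $\langle G\rangle$, and then take $\langle S_1\rangle\subset\cK$.
This gives
\[[\cB]=\{G\}*[\cB\cap\cK]=\{G\}*\{S_1\}*\{S_2\}.\]
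Next take $\cN=\langle P\rangle$, and put $\cT_n:=\cC\cap\langle P\rangle^\perp$.
This gives $[\cB]=[\cA_n]*\{P\}$ for an algebraic heart $\cA_n$ on $\cT_n$.
By Corollary \ref{cor:mutation}, $\mathbf{G}$ has the same class as \eqref{eq:mutated}.
So Lemma \ref{lem:star} proves (i), with $E_{n,1}:=P$.

\emph{Step 5: the Euler form.}
The classes of $S_1,S_2,P$ are a basis of $\K(\cC)$.
Hence $w\mapsto\bar w:=w-\chi(P,w)[P]$ is an isomorphism $\K(\cK)\to\K(\cT_n)$.
Let $\rk w$ denote the rank of $w\in\K(\cK)=\K(\PP^1)$.
Then $\chi(w,w)=(\rk w)^2$, and \eqref{eq:table} gives $\chi(P,w)=\alpha\beta\rk w$ and $\chi(w,P)=-\gamma\rk w$.
Since $\chi(P,\bar w)=0$, we obtain
\[\chi(\bar w,\bar w)=\chi(w,w)-\chi(P,w)\chi(w,P)=d_n(\rk w)^2.\]
Finally, $\cC=\langle\cT_n,P\rangle$ has a full exceptional collection.
So the Euler forms of $\cC$ and of $\cT_n$ both have determinant one.
\end{proof}

\begin{corollary}\label{cor:factors}
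The category $\cT_n$ contains no exceptional object and has no nontrivial polarizable decomposition.
It is not equivalent to an admissible subcategory of the derived category of a curve.
If $\cT_m\simeq\cT_n$, then $d_m=d_n$.
\end{corollary}

\begin{proof}
All values $\chi(v,v)$ on $\K(\cT_n)$ are divisible by $d_n\geq2$, and $d_n$ is the least positive one.
This excludes exceptional objects and proves the last claim.

A nonzero category with a stability condition has a nonzero Grothendieck group.
So a nontrivial polarizable decomposition of $\cT_n$ would have two factors, with Grothendieck groups $\mathbb{Z}v_1$ and $\mathbb{Z}v_2$.
The determinant of the Euler form would then be $\chi(v_1,v_1)\chi(v_2,v_2)$, which is divisible by $d_n^2$.
This contradicts Theorem \ref{thm:construction}(ii).

Suppose that $\cT_n$ is admissible in $\Db(C)$ for a curve $C$ of genus $h$.
Its Euler form is unimodular of rank two, so $\K(\cT_n)$ maps isomorphically onto the numerical Grothendieck group of $C$.
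There $\chi(v,v)=(1-h)(\rk v)^2$.
This form either takes the value $1$ or takes no positive value, a contradiction.
\end{proof}

\subsection{Threefolds and Fano varieties}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Take $S=\PP^1\times\PP^1$ and $L=\cO(1,-1)$, so that (a) holds.
Both $\Gamma_0$ and $\Gamma_\infty$ are isomorphic to $\PP^1$, and $L$ has degree $2$ on the first and $0$ on the second.
With $B_n:=\cO_{\PP^1}(n-1)$, condition (b) holds with $\alpha=1$ and $\beta_n=\gamma_n=n$.
Condition (d) holds because the pairs $(\cO(k),\cO(k+1))$ on $\PP^1$ are adapted and are mutations of each other.

For (c), write $S\times\PP^1=Y\times\PP^1$, where the last factor now denotes the second factor of $S$.
By Proposition \ref{prop:bundle} and a twist, $(\mathbf{E}_0\boxtimes\cO(-1),\mathbf{E}_1\boxtimes\cO)$ is adapted whenever $\mathbf{E}_0$ and $\mathbf{E}_1$ are adapted on $Y$.
Choose $\mathbf{E}_0$ so that the first block contains the pullback of $L$.
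Construct $\mathbf{E}_1$ by Proposition \ref{prop:bundle} from the pair $(\cO(-1),\cO)$ on the target of $g$.
This gives (c).

The rank of $\K(X)$ is $8+2+2=12$, and $d_n=1+n^2$.
Let $\Sigma$ be the component of the class of the collection $\mathbf{G}$ from Theorem \ref{thm:construction}.
It is geometric because $\mathbf{G}$ is adapted.
By Proposition \ref{prop:path}, it realizes $\mathbf{G}$ and every decomposition $\langle\cT_n,E_{n,1},\dots,E_{n,10}\rangle$.
The remaining assertions follow from Corollary \ref{cor:factors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Say that a variety has property $(\star)$ if it has an adapted collection whose class is, for every $n$, a $*$-product of the class of an algebraic heart on a copy of $\cT_n$ and of classes of exceptional objects, in some order.
Here the $\cT_n$ are categories as in Theorem \ref{thm:construction} with pairwise distinct $d_n$.
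By Proposition \ref{prop:path} and Corollary \ref{cor:factors}, such a variety has the property required in the theorem.

By Lemma \ref{lem:star} and Proposition \ref{prop:bundle}, property $(\star)$ passes from $Y$ to $Y\times\PP^k$.
By Proposition \ref{prop:blowup}, it passes to the blowup of $Y$ along a center $Z$ of codimension two, provided that both $Y$ and $Z$ have adapted collections and one of them has $(\star)$.
The threefold of Theorem \ref{thm:main1} has $(\star)$.
It therefore remains to find a Fano sixfold with $(\star)$.

Let $S=(\PP^1)^3$ with coordinates $x,y,z$, and put
\[L:=\cO(1,-1,2),\qquad\Gamma_0:=\{x_0=0\},\qquad\Gamma_\infty:=\{y_0=0\}.\]
Both divisors are copies of $\PP^1\times\PP^1$, with $L^{-1}|_{\Gamma_0}=\cO(1,-2)$ and $L|_{\Gamma_\infty}=\cO(1,2)$.
Let $B_n:=\cO(n,2)$.
Then (a) holds, and (b) holds with $\alpha=2$, $\beta_n=n$ and $\gamma_n=3(n+1)$.
Condition (c) is verified as in the previous proof.
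For (d), take any adapted collection containing $L|_{\Gamma_0}$, and take $\mathbf{F}_\infty=(\cO(0,1),\cO(1,1),\cO(0,2),\cO(1,2))$.
Mutations of its last two members produce every $B_n$.
So the fourfold $X$ of Theorem \ref{thm:construction} has $(\star)$, with $d_n=1+6n(n+1)$.

Let $t$ be the coordinate on the last factor of $S\times\PP^1$.
Choose linear forms $l_1,\dots,l_4$ in $t$ with distinct zeros, such that $l_1$ vanishes at $0$ and $l_2$ at $\infty$.
In $W:=(\PP^1)^6$, with coordinates $x,y,z,t,u,v$, define $X'$ by
\[x_0l_3u_0=x_1l_1u_1,\qquad y_0l_4v_0=y_1l_2v_1.\]
Each equation defines the blowup of $S\times\PP^1$ along the base locus of a pencil.
So $X'$ is the blowup of $S\times\PP^1$ along the four disjoint surfaces
\[\{x_0=l_1=0\},\quad\{y_0=l_2=0\},\quad\{x_1=l_3=0\},\quad\{y_1=l_4=0\}.\]
In other words, $X'$ is the blowup of $X$ along two further copies of $\PP^1\times\PP^1$.
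Thus $X'$ has $(\star)$, and so does the blowup $V$ of $W$ along $X'$.

The two equations have multidegrees $(1,0,0,1,1,0)$ and $(0,1,0,1,0,1)$.
Hence $\mathcal{I}_{X'}(1,1,0,1,1,1)$ is globally generated.
Its sections embed $V$ in some $W\times\PP^k$ in such a way that $\cO_{\PP^k}(1)$ restricts to $\cO(1,1,0,1,1,1)(-E)$, where $E$ is the exceptional divisor.
Then $\omega_V^{-1}=\cO(2,2,2,2,2,2)(-E)$ is the restriction of the ample line bundle $\cO(1,1,2,1,1,1)\boxtimes\cO(1)$.
So $V$ is a Fano sixfold.
\end{proof}

\subsection{Algebras of finite global dimension}

We first reprove Orlov's realization theorem \cite{Orl16}, keeping track of adapted collections.

\begin{lemma}\label{lem:pushforward}
For a variety $Y$ and $G\in\Db(Y)$, there are $N\geq1$ and a vector bundle $\cE$ of rank at least two on $Y\times\PP^N$ whose derived pushforward to $Y$ is a shift of $G$.
\end{lemma}

\begin{proof}
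After a shift, $G$ is a complex of vector bundles $G^0\to\dots\to G^N$ with $N\geq1$.
Let $K$ be the exact Koszul complex on $\PP^N$, with $\bigwedge^j\CC^{N+1}\otimes\cO(-j)$ in degree $-j$.
Let $K_j\subset K$ be the subcomplex of terms in degrees $\geq-j$, so that $K_j\simeq\Omega^j[j]$.

Since $K_j\subset K_{j+1}$, the sum $\bigoplus_jG^j[-j]\boxtimes K_j$ is a subcomplex of $G\boxtimes K$.
It has a filtration with factors quasi-isomorphic to $G^j\boxtimes\Omega^j$, so it is quasi-isomorphic to a vector bundle $\cE'$.
It contains $G\boxtimes K_0=G\boxtimes\cO$, and the terms of the quotient are sums of bundles $G^j\boxtimes\cO(-k)$ with $1\leq k\leq N$.
So $\cE'$ pushes forward to $G$.
Take $\cE:=\cE'\oplus\cO(-1)^{\oplus2}$.
\end{proof}

\begin{proposition}\label{prop:realization}
Let $\cC$ have a full exceptional collection $(\Delta_1,\dots,\Delta_m)$.
There are a tower of projective bundles $X$ and a fully faithful exact functor $\cC\to\Db(X)$ which sends $(\Delta_1,\dots,\Delta_m)$, up to shifts, to a subcollection of an adapted collection of line bundles.
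\end{proposition}

\begin{proof}
For $m=1$ take a point.
Suppose that $\cC':=\langle\Delta_1,\dots,\Delta_{m-1}\rangle$ has been embedded in $\Db(Y)$ in this way, with adapted collection $\mathbf{E}$.
The dg module $\R\Hom(-,\Delta_m)$ on $\cC'$ is represented by an object $G\in\cC'$.

Choose $\cE$ on $Y\times\PP^N$ for $G$ as in Lemma \ref{lem:pushforward}, and let $h\colon X:=\PP(\cE)\to Y$ be the projection.
Two applications of Proposition \ref{prop:bundle} give an adapted collection of line bundles on $X$ which begins with $h^*\mathbf{E}$ and contains $\cO_{\PP(\cE)}(1)$ further to the right.
By adjunction, the dg module $\R\Hom(h^*(-),\cO_{\PP(\cE)}(1))$ on $\cC'$ is a shift of $\R\Hom(-,G)$.

A pretriangulated dg category with a semiorthogonal decomposition into two factors is determined by the factors and the gluing bimodule \cite[\S4]{KL15}.
So $\cC\simeq\langle h^*\cC',\cO_{\PP(\cE)}(1)\rangle$, compatibly with the exceptional collections.
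\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
By \cite{DR89}, there are a finite-dimensional quasi-hereditary algebra $R$ and an idempotent $e\in R$ with $eRe\simeq\Lambda$.
Put $\cC:=\Db(\md R)$ and $\cB:=\md R$.
The standard modules form a full exceptional collection $(\Delta_1,\dots,\Delta_m)$ in $\cC$, and each $\langle\Delta_1,\dots,\Delta_j\rangle$ is generated by the first $j$ simple modules.
Repeated use of Lemma \ref{lem:algebraic} and Proposition \ref{prop:key} gives
\[[\cB]=\{\Delta_1\}*\dots*\{\Delta_m\}.\]

Since $\Lambda$ has finite global dimension, the functor $Re\otimes^{\mathbf{L}}_\Lambda-$ embeds $\Db(\md\Lambda)$ fully faithfully in $\cC$.
Its right adjoint is multiplication by $e$.
Hence $\cC=\langle\cN,\Db(\md\Lambda)\rangle$, where $\cN$ consists of the complexes whose cohomology is annihilated by $e$.
This $\cN$ is again generated by simple objects of $\cB$.
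The same two results therefore give
\[[\cB]=[\cB\cap\cN]*[\md\Lambda].\]

Embed $\cC$ in $\Db(X)$ by Proposition \ref{prop:realization}, and bring the $\Delta_j$ to the front of the adapted collection by mutations.
By Corollary \ref{cor:mutation} and Lemma \ref{lem:star}, the class of the adapted collection has the form
\[[\cB\cap\cN]*[\md\Lambda]*\{E_1\}*\dots*\{E_s\}.\]
Its component is geometric, and by Proposition \ref{prop:path} it realizes both required decompositions.
\end{proof}

\end{document}
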